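# Itinerant magnetism in the dilute limit of the Weyl spin-orbit coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Weyl spin-orbit coupling (SOC) puts the band minimum of a Fermi gas on a sphere and amplifies weak repulsion. The random phase approximation (RPA) predicts a spin density wave, but it fails at low density, where a Wigner crystal has been suggested. Here we treat the dilute gas rigorously, in the thermodynamic limit. For every fixed repulsion $g$, the ground-state energy per particle scales with the density as $n^{4/3}$ up to logarithms, and the particles do not localize into a Wigner crystal. For $g$ below an inverse power of $\ln(1/n)$, the energy is $n^2+g^{2/3}n^{4/3}$ up to constant factors. Magnetism appears at $g\sim n$, with finite spin weight at wavevectors of the order of the nesting vector, already below the published RPA threshold. For $g=n^\alpha$ with any $0<\alpha<1$, the ground state becomes fully polarized over regions containing a diverging number of particles.**

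Stoner's argument for itinerant magnetism [1] ignores the correlations by which fermions avoid each other without aligning their spins [2]. Proofs of itinerant ferromagnetism therefore concern special lattice models [3,4]. For the ordinary dilute gas in three dimensions, the rigorous energy expansions favor the unpolarized state [5,6].

SOC changes this balance. Zhang, Ye and Liu [7] studied the repulsive gas with Weyl SOC within RPA. At strong SOC they found an instability to a longitudinal spin density wave (LSDW) at very weak repulsion. They left the zero-density limit open and named the Wigner crystal as a candidate. In the two-dimensional Rashba gas, Berg, Rudner and Kivelson [8] showed that a polarized trial state has a lower energy than their crystalline ones. Ruhman and Berg [9] obtained density-wave, nematic and ferromagnetic phases there from a ladder-corrected mean-field theory. Later work includes a generalized Stoner criterion [10] and a $T$-matrix study of ferromagnetism at singular band bottoms [11]. These approaches compare trial states or sum selected diagrams, so they do not exclude a correlated nonmagnetic liquid of lower energy.

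In this work we supply the missing lower bounds. The main step is an inequality, valid in every many-body state, which replaces the contact repulsion by a long-range repulsion between spin singlets. From it we obtain the energy and the magnetic correlations of the exact ground state. To our knowledge these are the first rigorous results of this kind for fermions with a spherical band minimum.

## Results

**The system and a comparison inequality.** We set $\hbar=2m=k_R=1$, where $k_R$ is the SOC momentum, and measure energy from the band bottom. The Hamiltonian of Ref. [7] is

$$
H=T+gV,\qquad T=\int\psi^\dagger h\,\psi,\quad h=(1+\sigma\cdot k)^2,\qquad V=\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow . \tag{1}
$$

We regularize the contact interaction by keeping the modes with $|k|\le\Lambda$, for any fixed $\Lambda\ge2$. Both bands $(|k|\mp1)^2$ are retained. In the lower band the spin points along $-\hat k$.

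There are $N=n\Omega$ particles in a periodic cube of volume $\Omega$. All statements hold for sufficiently large $\Omega$ at fixed values of the other parameters. In the notation of Ref. [7], $g=8\pi k_Ra_s$ and $n\propto\gamma^{-3}$, with $\gamma=k_R/k_F$.

We write $x\lesssim y$ for $x\le Cy$. The positive constants $c,C$ depend only on $\Lambda$ unless stated otherwise. We always take $n$ below a small constant and put $L=\ln(1/n)$.

Let $\Pi_{ij}=(1-\sigma_i\cdot\sigma_j)/4$ be the singlet projector. Let $w_\ell$ be the periodic Gaussian with Fourier transform $\hat w(q)=e^{-\ell^2q^2}$.

**Theorem 1.** *For every $\ell\ge2$ and every $N$-fermion state,*

$$
\langle V\rangle\ \ge\ \Big\langle\sum_{i\ne j}w_\ell(r_i-r_j)\,\Pi_{ij}\Big\rangle-C(\ln\ell)^5\Big(\ell\langle T\rangle+\frac N{\ell^3}\Big). \tag{2}
$$

Thus fermions near the band bottom cannot avoid the repulsion by forming a short-range correlation hole. They must avoid singlet partners out to the distance $\ell$, which can far exceed the particle spacing. Equation (2) plays the role that Dyson's lemma plays for ordinary dilute gases [5,12], but its mechanism is the Pauli principle.

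**Ground-state energy and absence of a Wigner crystal.** Let $e$ be the ground-state energy per particle.

**Theorem 2.** *If $0\le g\le cL^{-12}$, then*

$$
c\,(n^2+g^{2/3}n^{4/3})\le e\le C\,(n^2+g^{2/3}n^{4/3}). \tag{3}
$$

*For every fixed $g>0$, as $n\to0$,*

$$
c\,L^{-8}n^{4/3}\le e\le\Big[\tfrac3{10}(18\pi^4)^{1/3}+o(1)\Big]g^{2/3}n^{4/3}. \tag{4}
$$

The exponent $4/3$ is therefore exact. By comparison, the unpolarized Fermi sea has interaction energy $gn/4$ per particle.

In a Wigner crystal, a finite fraction of the particles occupies orbitals confined to cells of volume $O(1/n)$. This is impossible for cells of any shape.

**Corollary.** *Fix $g,b>0$. In a ground state, any $N$ orthonormal orbitals, each supported in a volume at most $b/n$, have total occupation at most $C_{g,b}\,n^{1/9}N$.*

**Spin density wave correlations at weak repulsion.** The free Fermi sea is a shell of thickness $k_{F2}-k_{F1}\simeq2\kappa$, where $\kappa=\pi^2n$. Let $m_q$ be the Fourier transform of the spin density $m=\psi^\dagger\sigma\psi$. Define the reduced coupling and the spin weight of a set $B$ of wavevectors by

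$$
u=\frac{g}{4\pi^4n},\qquad W(B)=\frac1{N^2}\sum_{q\in B}\langle m_q^\dagger\cdot m_q\rangle .
$$

Uncorrelated spins give $W(|q|\le K\kappa)=O(K^3n^2)$, which vanishes in the dilute limit.

**Theorem 3.** *Let $n\to0$ at fixed $u$, and consider any ground states.*

*(a) If $2<u<5/2$, there are $K,c_u>0$, depending on $u$, such that*

$$
\liminf W(\kappa/K<|q|\le K\kappa)\ge c_u .
$$

*(b) If $0<u\le1$, then $\limsup W(|q|\le K\kappa)\le Cu^{1/4}$ for every fixed $K$.*

Magnetism therefore develops on the scale $g\sim n$, that is, $k_Fa_s\sim\gamma^{-4}$. In the window (a), a finite part of the spin weight lies at wavevectors of order $k_{F2}-k_{F1}$, as expected for an LSDW.

The criterion $g\chi_L/4=1$ of Ref. [7], evaluated at $q=2\kappa$, gives $u=4$. Part (a) shows that any $u$ slightly above half this value suffices. The factor of two arises because the decoupling used there keeps half of the Hartree–Fock exchange.

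**Saturated polarization at stronger repulsion.** The mean spin correlation of pairs at distance $\lesssim\ell$ is

$$
\mathcal C_\ell=\frac{\big\langle\sum_{i\ne j}w_\ell(r_i-r_j)\,\sigma_i\cdot\sigma_j\big\rangle}{\big\langle\sum_{i\ne j}w_\ell(r_i-r_j)\big\rangle}\le1 .
$$

It equals $1$ in a saturated ferromagnet.

**Theorem 4.** *Let $n\le g\le1$ and $M=n\ell^3\ge1$. Every ground state satisfies*

$$
1-\mathcal C_\ell\ \lesssim\ (n/g)^{1/3}+(\ln\ell)^5\big(g^{2/3}M^{1/3}+M^{-1}\big). \tag{5}
$$

*In particular, $\mathcal C_\ell\to1$ as $n\to0$ if $g=n^\alpha$ and $M=g^{-\beta}$, for any $0<\alpha<1$ and $0<\beta<2$.*

A vanishingly weak repulsion thus aligns the spins completely in regions containing almost $g^{-2}$ particles.

## Discussion

The theorems show that the gas is at most weakly magnetic for $g\ll n$, has density-wave correlations in a window at $g\sim n$, and is locally saturated for $g=n^\alpha$. The second statement supports the finite-wavevector instability of Ref. [7] beyond RPA. The third shows that the absence of ferromagnetism found there does not prevent large saturated regions at stronger coupling. The Corollary rules out the crystal suggested for the zero-density limit. Both $W$ and $\mathcal C_\ell$ are equal-time correlations, accessible to Bragg scattering and spin-resolved imaging.

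The results are asymptotic, and we have not optimized constants or logarithms. Three questions remain open:

- We do not prove order at infinite distance. The magnetization may twist on scales longer than $\ell$.
- Equation (5) gives saturation when $n\ll g\ll L^{-10}$. At fixed $g$ and $n\to0$ we obtain only Eq. (4) and the Corollary.
- We do not determine the exact critical $u$ or the sharp constant in Eq. (3).

## Methods

**Fields and shell geometry.** Fix a normalized state $\Psi$. From now on $T$ and $V$ denote expectation values. A mode $a$ has momentum $k_a$, energy $\xi_a^2$ with $\xi_a\ge0$, and annihilator $c_a$. A *field* is an operator

$$
\phi(r)=\Omega^{-1/2}\sum_k\hat\phi(k)e^{ik\cdot r},\qquad \hat\phi(k)=\sum_{a:\,k_a=k}f_ac_a,\qquad|f_a|\le1 .
$$

The spin components of $\psi$ are fields. So are their translates and their restrictions to sets of modes. We have

$$
\|\phi(r)\|^2=\Omega^{-1}\sum_a|f_a|^2,\qquad N[\phi]:=\int\|\phi(r)\Psi\|^2dr\le2\sum_a|f_a|^2\langle c_a^\dagger c_a\rangle .
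$$

For an operator $O(r)$ and a weight $G\ge0$, define

$$
O_q=\int e^{-iq\cdot r}O(r)\,dr,\qquad[O]_G^2=\Omega^{-1}\sum_qG(q)\|O_q\Psi\|^2 .
$$

A set in the subscript stands for its indicator function. If $G\le1$, Parseval's identity gives $[O]_G^2\le\int\|O(r)\Psi\|^2dr$.

A field has *width* $d$ if it contains only modes with $\xi_a\le d$. Its momenta then lie in $S_d=\{k:||k|-1|\le d\}$. For $d,d'\lesssim1$,

$$
\begin{gathered}
|S_d\cap\text{ball of radius }s|\lesssim s^2\min(d,s),\qquad|S_d\cap\text{slab of thickness }s|\lesssim ds,\\
|S_d\cap(q+S_{d'})|\lesssim dd'/|q| .
\end{gathered} \tag{6}
$$

The first two bounds follow by integrating over concentric spheres. The third follows from $d^3k=2\pi xx'\,dx\,dx'/|q|$, where $x=|k|$ and $x'=|k-q|$. Thickening the sets by a lattice spacing gives the same bounds for numbers of modes divided by $\Omega$, provided $s$ is at least of the order of that spacing. In particular, $\|\phi(r)\|^2\lesssim d$ for width $d$.

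To *split into levels with base $\delta$* means to group the modes into $\xi\le\delta$ (level $\delta$) and $d/2<\xi\le d$ (levels $d=2\delta,4\delta,\dots$). Level $d$ contains on average $N_d\lesssim(T+\delta^2N)/d^2$ particles.

**Lemma 1.** *Let $\phi,\phi'$ have widths $d,d'$, and let $B_s=\{s\le|q|<2s\}$.*

*(a) $[\phi'\phi]^2_{B_s}+[\phi'^\dagger\phi]^2_{B_s}\lesssim N[\phi]\,d'\,\big(s+\max(d,d')/s\big)$.*

*(b) If $d'\le d$, $t>0$ and $B=\{4-q^2\le t\}$, then $[\phi'\phi]_B^2\lesssim N[\phi]\,d\,(t+d)$.*

*(c) The difference $[\phi'^\dagger\phi]_G^2-[\phi^\dagger\phi']_G^2$ is at most $CN[\phi]s^2d'$ for $G=B_s$, and at most $CN[\phi]\ell^{-3}$ for $G=\hat w$.*

*Proof.* (a) Only $s\lesssim1$ matters. Write $\phi=\sum_\alpha\phi_\alpha$ using momentum cubes of side $s$. For $q\in B_s$, the piece $\phi_\alpha$ couples only to modes of $\phi'$ in a fixed ball of radius $Cs$. By Parseval and Eq. (6), its squared seminorm is $\lesssim s^2\min(d',s)N[\phi_\alpha]$.

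At fixed $q$, a cube contributes only if it contains some $k\in S_d$ with $k-q\in S_{d'}$. Then $|2k\cdot q-q^2|\lesssim D:=\max(d,d')$. The contributing cubes thus lie in $S_{d'+Cs}$ and in a slab of thickness $C(s+D/s)$. Their number is $\lesssim(d'+s)(s+D/s)/s^3$. Apply Cauchy–Schwarz over these cubes, and use $(d'+s)\min(d',s)\le2d's$.

(b) If $k+k'=q\in B$, then $|k-k'|^2=2k^2+2k'^2-q^2\lesssim t+d$. Repeat the argument with $s^2=t+d$. Now only $O(1)$ cubes contribute at each $q$.

(c) Let $O_q=(\phi'^\dagger\phi)_q$ have one-particle matrix $o$. The commutator $[O_q^\dagger,O_q]$ has matrix $o^\dagger o-oo^\dagger\le o^\dagger o$. Hence

$$
\|O_q\Psi\|^2-\|O_q^\dagger\Psi\|^2\le2\sum_{k:\,k-q\in S_{d'}}\|\hat\phi(k)\Psi\|^2 .
$$

Sum over $q$ with weight $G/\Omega$. ∎

**Proof of the comparison inequality.** For four fields and a vertex $\Gamma$, define

$$
I[\Gamma]=\Omega^{-1}\sum_{k_1+k_2=k_3+k_4}\Gamma\,\big\langle\hat\phi_1^\dagger(k_1)\hat\phi_2^\dagger(k_2)\hat\phi_3(k_3)\hat\phi_4(k_4)\big\rangle .
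$$

The direct, exchange and pair momenta are $q=k_1-k_4$, $q'=k_1-k_3$ and $Q=k_1+k_2$.

**Lemma 2.** *Suppose all four form factors obey $|f_a|\le F_a\le1$. Put $\mathcal T=\sum_aF_a^2(\xi_a^2+\ell^{-4})\langle c_a^\dagger c_a\rangle$. Then*

$$
\big|I[1-\hat w(q)-\hat w(q')-\hat w(Q)]\big|\lesssim(\ln\ell)^5\,\ell\,\mathcal T .
$$

*Proof.* The vertex differs from

$$
\Gamma_0=(1-\hat w(q))(1-\hat w(q'))(1-\hat w(Q))
$$

by products of two or three Gaussians.

*Products of Gaussians.* Momentum conservation gives $\sum_i|k_i-p|^2=q^2+q'^2+4|p-Q/2|^2$. Therefore

$$
\hat w(q)\hat w(q')=C\ell^3\int d^3p\prod_{i=1}^4e^{-\ell^2|k_i-p|^2}.
$$

Absorb the factors into fields $\phi_{i,p}$, whose squared norms are $\lesssim\ell^{-3}$. Cauchy–Schwarz in position space gives

$$
|I[\hat w(q)\hat w(q')]|\lesssim\int d^3p\,\big(N[\phi_{1,p}]+N[\phi_{4,p}]\big)\lesssim\ell\mathcal T .
$$

For $\hat w(q)\hat w(Q)$, replace $k_2,k_3$ by $-k_2,-k_3$ in the product. For $\hat w(q')\hat w(Q)$, do the same with $k_2,k_4$. A third Gaussian is an average over translations of the fields, so it preserves the bound.

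*A cubic operator bound.* The anticommutator of a cubic fermion operator with its adjoint has degree at most four. This fact underlies Erdahl's representability conditions [13] and has been used for energy bounds in Refs. [6,14,15]. For $R=\sum A_{ijl}c_i^\dagger c_jc_l$, define

$$
J_i=\sum_{jl}A_{ijl}c_jc_l,\quad D_l=\sum_{ij}\bar A_{ijl}c_j^\dagger c_i,\quad D'_j=\sum_{il}\bar A_{ijl}c_l^\dagger c_i,\quad E_{jl}=\sum_i\bar A_{ijl}c_i .
$$

If $A$ is antisymmetric in $j,l$, the anticommutation relations give

$$
\{R^\dagger,R\}=\sum_iJ_i^\dagger J_i+\sum_{ii'}c_i^\dagger[J_i,J_{i'}^\dagger]c_{i'}
=\sum_iJ_i^\dagger J_i+4\sum_lD_l^\dagger D_l-2\sum_{jl}E_{jl}^\dagger E_{jl}.
$$

Antisymmetrizing a general $A$ leaves $R$ and $J_i$ unchanged and replaces $D_l$ by $(D_l-D_l')/2$. Hence, for every $A$,

$$
\|R\Psi\|^2\le\sum_i\|J_i\Psi\|^2+2\sum_l\|D_l\Psi\|^2+2\sum_j\|D_j'\Psi\|^2 . \tag{7}
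$$

*Bilinear bounds on single levels.* Split the fields into levels with base $\ell^{-2}$. A piece at level $d$ has $N[\phi]\lesssim\mathcal T/d^2$. Put $\zeta_s=s\ell^2+1/s$, so that $s+d/s\le d\zeta_s$. For pieces $\phi,\phi'$ at levels $d,d'$,

$$
[\phi'\phi]_{B_s}^2\lesssim\mathcal T\zeta_s,\qquad[\phi'^\dagger\phi]_{B_s}^2\lesssim\frac{d'}d\,\mathcal T\zeta_s . \tag{8}
$$

The first bound is Lemma 1(a) with the higher level placed on the right. The second is Lemma 1(a) when $d'\le d$. When $d'>d$, first pass to the adjoint by Lemma 1(c). This costs $\mathcal Ts^2d'/d^2\lesssim(d'/d)\mathcal T\zeta_s$.

*The main term.* Fix the levels $d_1,\dots,d_4$ of the four fields. The vertex $\Gamma_0$ is invariant under $1\leftrightarrow2$ and under $(1,2)\leftrightarrow(4,3)$. We may therefore assume

$$
d_1d_2\ge d_3d_4,\qquad d_1\ge d_2 .
$$

Write $I[\Gamma_0]=\sum_{k_1\in S_{d_1}}\langle\hat\phi_1(k_1)\Psi,R_{k_1}\Psi\rangle$, with $R_{k_1}$ cubic. Then

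$$
|I[\Gamma_0]|^2\lesssim\mathcal Td_1^{-2}\sum_{k_1}\|R_{k_1}\Psi\|^2 .
$$

Apply Eq. (7). In a $J$ term, $k_1$ and $k_2$ are fixed, and so is $Q$. Each of the other two factors $1-\hat w$ is the Fourier transform of a measure of total variation $2$. Up to phases, these factors only translate $\phi_3$ and $\phi_4$, and Eq. (8) is uniform in such translations. By Eq. (6), there are $\lesssim\Omega d_1d_2/|Q|$ choices of $(k_1,k_2)$ at each $Q$. The $J$ terms therefore sum to at most

$$
Cd_1d_2\mathcal T\sum_{s\lesssim1\text{ dyadic}}\min(1,\ell^4s^4)\frac{\zeta_s}s\ \lesssim\ d_1d_2\,\mathcal T\ell^2\ln\ell .
$$

In a $D$ term, $k_1$ and $k_4$ are fixed, with $\lesssim\Omega d_1d_4/|q|$ choices at each $q$. The remaining operator is $\phi_3^\dagger\phi_2$. The same argument bounds these terms by $Cd_1d_4(d_3/d_2)\mathcal T\ell^2\ln\ell$. Interchanging $3$ and $4$ gives the same bound for the $D'$ terms. Altogether,

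$$
|I[\Gamma_0]|^2\lesssim\Big(\frac{d_2}{d_1}+\frac{d_3d_4}{d_1d_2}\Big)\mathcal T^2\ell^2\ln\ell\lesssim\mathcal T^2\ell^2\ln\ell .
$$

There are $O(\ln^4\ell)$ choices of levels. ∎

*Proof of Theorem 1.* Take $\phi_1=\phi_4=\psi_\uparrow$, $\phi_2=\phi_3=\psi_\downarrow$ and $F=1$. Then $I[1]=V$ and $I[\hat w(Q)]\ge0$. Introduce the Fock-space-valued pair wavefunction $\Phi_{ss'}(r,r')=\psi_{s'}(r')\psi_s(r)\Psi$. By antisymmetry,

$$
I[\hat w(q)+\hat w(q')]=\tfrac12\iint w_\ell(r-r')\|\Phi_{\uparrow\downarrow}-\Phi_{\downarrow\uparrow}\|^2=\langle\Phi,w_\ell\Pi\Phi\rangle . \tag{9}
$$

This is the first term on the right of Eq. (2), and Lemma 2 gives the error. ∎

**Trial state and its consequences.** A Slater determinant with density $\rho$ and spin density $m$ has $V=\frac14\int(\rho^2-|m|^2)$. We use the three-dimensional version of the polarized state of Ref. [8]. For $0<v\le2$, fill the lower-band modes with

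$$
||k|-1|\le\kappa f(\hat k),\qquad f=3v^{-3/2}(v-1+\cos\vartheta)_+^{1/2},
$$

where $\vartheta$ is the polar angle. Denoting angular averages by a bar,

$$
\bar f=1,\qquad\overline{f^3}=\frac{27}{5v^2},\qquad\overline{(1-\cos\vartheta)f}=\frac{2v}5 .
$$

A relative adjustment of $\kappa$ by $O(n^2/v^2)$ makes the density equal to $n$. This gives

$$
e\le\Big(\frac{9\pi^4n^2}{5v^2}+\frac{gnv}5\Big)\big(1+O(n^2/v^2)\big).
$$

Choose $v^3=18\pi^4n/g$. If this would give $v>2$, then $g\lesssim n$ and the free Fermi sea gives $e\lesssim n^2$. The upper bounds of Theorem 2 follow.

*Proof of Theorem 4.* Both terms of $H$ are nonnegative, so $T$ and $gV$ are each $\lesssim Ng^{2/3}n^{4/3}$. Let $X$ be the denominator of $\mathcal C_\ell$. Since $\hat w\ge0$, keeping only $q=0$ gives $X\ge Nn-Nw_\ell(0)$. This is at least $Nn/2$ when $M$ exceeds a constant. Now insert $1-\mathcal C_\ell=4\langle\sum_{i\ne j}w_\ell\Pi_{ij}\rangle/X$ into Eq. (2). For bounded $M$, Eq. (5) follows from $1-\mathcal C_\ell\le4$. ∎

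*Proof of the Corollary.* We use the shell form of the Stein–Tomas inequality [16]: $\|\varphi\|_4^4\lesssim d^2\|\varphi\|_2^4$ when $\hat\varphi$ is supported in a thin shell $S_d$. To check it on the torus, split the shell into finitely many cones within which $|k+k'|\ge1$. Then apply Cauchy–Schwarz and the last bound in Eq. (6) to $\hat\varphi*\hat\varphi$.

Let $P_d$ project onto $\xi\le d$. By duality and Hölder's inequality, each given orbital obeys

$$
\|P_d\varphi_j\|_2^2\lesssim d\|\varphi_j\|_{4/3}^2\le d\,(b/n)^{1/2}.
$$

The one-particle density matrix lies between $0$ and $1$, and at most $T/d^2$ particles have $\xi>d$. The total occupation is therefore $\lesssim Nd(b/n)^{1/2}+T/d^2$. Use $T\le C_gNn^{4/3}$ and choose $d=n^{11/18}$. ∎

**Lower bound on the energy.** The kinetic energy alone gives $e\gtrsim n^2$, which settles the case $g\le n$. Assume now $n\le g\le cL^{-12}$, and write $e=\eta g^{2/3}n^{4/3}$. We may assume $\eta\le1$. Set

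$$
\tau=\tfrac18(n/g)^{1/3},\quad\ell=g^{-1/6}n^{-1/3},\quad\lambda=2+4\tau,\quad G(Q)=\frac1{\max(\lambda^2-Q^2,\tau)} .
$$

Then $\ln\ell\lesssim L$, $\ln(1/\tau)\lesssim L$, $(\ell\tau)^{-2}=64g$ and $e\le\tau^2/2$. The weight $G$ compensates for the small singlet amplitude of pairs with nearly parallel momenta.

*Step 1: removing high modes.* Let $\psi^<$ contain the modes with $\xi\le\tau$. Put $\Delta=\psi_\downarrow\psi_\uparrow$ and $\Delta^<=\psi^<_\downarrow\psi^<_\uparrow$. Split into levels with base $\tau$. For each $d>\tau$, the difference $\Delta-\Delta^<$ contains two products of a level-$d$ field with a field of width $d$.

We have $G\lesssim\sum_tt^{-1}\mathbf 1(4-Q^2\le t)$, summed over dyadic $t$ with $\tau\le t\lesssim1$. By Lemma 1(b), each product therefore has $[\,\cdot\,]_G^2\lesssim LN_dd^2/\tau$. There are $O(L)$ levels, $\sum_{d>\tau}N_dd^2\le4T$, and $[\Delta]_G^2\le V/\tau$. Hence

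$$
[\Delta^<]_G^2\lesssim\frac{V+L^2T}\tau\lesssim\frac{Ne}{g\tau}. \tag{10}
$$

*Step 2: a weighted comparison.* The pairs in $\Delta^<$ have $|Q|\le2+2\tau$. In that range

$$
G(Q)=\frac1{\lambda^2-Q^2}=\int\frac{d^3p}{4\pi|p|}\,e^{p\cdot Q-\lambda|p|}.
$$

Thus $[\Delta^<]_G^2$ is an integral of ordinary contact energies. In each of them $\psi^<$ is filtered by $f_p(k)=\exp(p\cdot k/2-\lambda|p|/4)$.

Let $\vartheta$ be the angle between $k$ and $p$. Then

$$
f_p\le F_p^2:=e^{-|p|(\tau+1-\cos\vartheta)/2}.
$$

The contact energy does not depend on the spin axis, so choose that axis along $-p$. The up component has form factor at most $F_p$. The down component has form factor at most $F_p^2\sin(\vartheta/2)\le|p|^{-1/2}F_p$.

Apply Lemma 2 after extracting $|p|^{-1/2}$ from each down field. The errors can be integrated over $p$, because

$$
\int\frac{d^3p}{|p|^2}F_p^2=\int\frac{2\,d\hat p}{\tau+1-\cos\vartheta}\lesssim L .
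$$

Let $\Phi$ now be the pair wavefunction of $\psi^<$. Since $w_\ell$ commutes with the total momentum $Q$, Eqs. (9) and (10) give

$$
Y:=\langle\Phi,Gw_\ell\Pi\Phi\rangle\lesssim\frac{Ne}{g\tau}+L^6N(\ell e+\ell^{-3}). \tag{11}
$$

*Step 3: counting all pairs.* Let $X_\ell=\langle\Phi,w_\ell\Phi\rangle$. Normal ordering gives $X_\ell=[\psi^{<\dagger}\psi^<]_{\hat w}^2-O(N\ell^{-3})$. On average at least $N-T/\tau^2\ge N/2$ particles have $\xi\le\tau$. Since $\hat w$ is positive and decreases with $\ell$,

$$
X_\ell\ge\tfrac14Nn-CN\ell^{-3},\qquad X_{2\ell}\le X_\ell+CN\ell^{-3}. \tag{12}
$$

To compare $X_\ell$ with $Y$ we use a matrix inequality, valid for all $k_1,k_2$:

$$
\lambda^2-Q^2\lesssim\Pi+\tau+(h_1+h_2)/\tau . \tag{13}
$$

To prove it, put $z=1-\hat k_1\cdot\hat k_2$. Then

$$
4-Q^2\le4(2-|Q|)\le4z+4\sum_i||k_i|-1|,\qquad||k_i|-1|\le\tau+h_i/\tau .
$$

Let $P$ project both spins onto the lower band. We have $zP/4=P\Pi P\le2\Pi+2(1-P)$ and $1-P\le h_1+h_2$. Hence $z\le8\Pi+10(h_1+h_2)$, and Eq. (13) follows.

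Take the expectation of Eq. (13) in $\Theta=(w_\ell G)^{1/2}\Phi$. The left side gives $X_\ell$, and the term $\Pi$ gives $Y$.

For the kinetic terms, commute $1+\sigma_i\cdot k_i$ through $w_\ell^{1/2}$. The bounds $G\le1/\tau$, $\|\psi_s^<(r)\|^2\lesssim\tau$ and $|\nabla w_\ell^{1/2}|^2\lesssim\ell^{-2}w_{2\ell}$ give

$$
\tau^{-1}\langle\Theta,h_i\Theta\rangle\lesssim T/\tau+(\ell\tau)^{-2}X_{2\ell}\lesssim T/\tau+gX_{2\ell}.
$$

For the remaining term, let $B=\{4-Q^2\le K\tau\}$ with $K\ge1$. Then

$$
\tau\|\Theta\|^2\le\frac{X_\ell}K+\int dy\,w_\ell(y)\sum_{ss'}\big[\psi^<_{s'}(\cdot+y)\,\psi_s^<\big]_B^2 .
$$

Split into levels with base $\sqrt e$, and group the products by their higher level $d\le2\tau$. By Lemma 1(b), each group has squared seminorm $\lesssim K\tau Ne/d$. The square roots form a geometric series, so the integral is $\lesssim K\tau N\sqrt e$.

Choose $K$ to be a large constant. Since $g$ is small, the terms $X_\ell/K$ and $gX_{2\ell}$ can be absorbed on the left using Eq. (12). Together with Eq. (11), this gives

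$$
n\lesssim\frac e{g\tau}+\tau\sqrt e+L^6(\ell e+\ell^{-3})\lesssim n\big(\eta+\sqrt\eta+L^6\sqrt g\big).
$$

For $g\le cL^{-12}$ with $c$ small, this forces $\eta\gtrsim1$ and proves Eq. (3). The energy increases with $g$, so comparison with $g=cL^{-12}$ gives the lower bound in Eq. (4). ∎

**Spin correlations at weak repulsion.** We now prove Theorem 3. Since $gn/4=u\kappa^2$, the free Fermi sea has energy $N\kappa^2(\frac13+u+o(1))$. Thus $T\lesssim N\kappa^2$ in a ground state.

*Step 1: energy gain for $u>2$.* Let $\varrho_0$ be the projector onto the Fermi sea, chosen time-reversal invariant up to one particle. Let $U=2\sigma_z\cos Qz$, with $Q$ the allowed wavenumber nearest $2\kappa$. For occupied $i$ and empty $j$ in the lower band, set $\omega_{ji}=\xi_j^2-\xi_i^2$. For fixed $\epsilon>0$, define

$$
Z_{ji}=\frac{\kappa^2U_{ji}}{\omega_{ji}+\epsilon\kappa^2},\qquad\chi=\frac1\Omega\sum_{ij}\frac{|U_{ji}|^2}{\omega_{ji}+\epsilon\kappa^2}.
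$$

Consider the Slater determinant $\varrho_t=e^{t(Z-Z^\dagger)}\varrho_0e^{-t(Z-Z^\dagger)}$. The operator $Z$ has norm $\lesssim1/\epsilon$ and acts only on modes with $\xi\lesssim\kappa$. The third derivative of the energy in $t$ is therefore $O_\epsilon(N\kappa^2)$.

To second order, the kinetic energy rises by at most $t^2\kappa^4\chi\Omega$. The first-order change of the density vanishes because $U$ is odd under time reversal. The first-order spin density satisfies $\int2m_z\cos Qz=2t\kappa^2\chi\Omega$, so $\int m_z^2\ge2t^2\kappa^4\chi^2\Omega$. The energy changes by at most

$$
t^2\kappa^4\chi\Omega\,(1-g\chi/2)+O_\epsilon(|t|^3N\kappa^2).
$$

The nonzero matrix elements have $|U_{ji}|=x+O(\kappa)$, with $x=|\cos\vartheta|$. Performing the radial integral, and letting $n\to0$ and then $\epsilon\to0$,

$$
\kappa\chi\to\frac1{4\pi^2}\int_0^1x\ln\frac{1+x}{1-x}\,dx=\frac1{4\pi^2}.
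$$

This is the susceptibility $\chi_L(2\kappa)$ used in the Results, and it gives $g\chi/2\to u/2$. For $u>2$, fix $\epsilon$ and then $t$ small. For small $n$ we obtain

$$
e/\kappa^2\le\tfrac13+u-c'_u,\qquad c_u'>0 . \tag{14}
$$

*Step 2: the gain requires spin weight.* Take $\ell=n^{-1/2}$ in Theorem 1, so that its error is $o(Nn)$. In $\Pi$, bound the density part below by its $q=0$ term. Removing the normal ordering from the spin part only lowers the bound. Hence

$$
\frac e{\kappa^2}\ge\frac T{N\kappa^2}+u-u\,\frac{[m]_{\hat w}^2}{Nn}-o(1). \tag{15}
$$

Let $m^A$ be the spin density of the modes with $\xi\le A\kappa$, where $A\ge1$. Split $m-m^A$ according to the higher level $d>A\kappa$ of its two fields. By Lemma 1(c), this level can be moved to the annihilator at a total cost $o(Nn)$. Each term then has squared seminorm $\lesssim dN_d\lesssim T/d$. Summing the square roots gives

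$$
[m-m^A]_{\hat w}^2\lesssim Nn\,(A^{-1}+o(1)). \tag{16}
$$

Since $[m^1]_{\hat w}^2\lesssim\kappa N$, we also have $[m]_{\hat w}^2\lesssim Nn$. Replacing $m$ by $m^A$ therefore changes each weight below by $O(A^{-1/2})+o(1)$.

Summing Lemma 1(a) over dyadic $s\ge K\kappa$ shows that the wavevectors $|q|>K\kappa$ contribute $\lesssim A/\ell+A^2/K$ to $[m^A]_{\hat w}^2/(Nn)$.

*Step 3: long wavelengths give no gain for $u<5/2$.* We claim that for any $\varepsilon>0$, all sufficiently large $K$ and then small $n$,

$$
\frac T{N\kappa^2}\ge\frac13+\frac52\,W(|q|\le\kappa/K)-\varepsilon . \tag{17}
$$

First, every function $f\ge0$ on the sphere obeys

$$
\overline{f^3/3-f+2/3}\ \ge\ \tfrac52\,\big|\overline{\hat kf}\big|^2 . \tag{18}
$$

Indeed, write $f=a+b$ with $a$ even and $b$ odd, so that $|b|\le a$. The left side is the average of $a^3/3-a+2/3+ab^2$. This expression is at least $\frac56b^2$. That is clear for $a\ge\frac56$. For $a<\frac56$ the difference is at least $\frac43a^3-\frac56a^2-a+\frac23$, whose minimum on $a\ge0$ is $\frac1{96}$, at $a=\frac34$. Finally, $\overline{b^2}\ge3|\overline{\hat kf}|^2$, which proves Eq. (18).

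Divide the shell $\xi\le A\kappa$ into cells $\alpha$ of angular diameter $\lesssim\theta$ and radial thickness about $\theta\kappa$. Their number is independent of $n$. Let $v_\alpha$ be the number of modes per unit volume in a cell, and let $\hat k_\alpha$ and $\xi_\alpha$ refer to its center.

Let $\phi_\alpha$ be the component of the cell's field with spin along $-\hat k_\alpha$, and put $\rho_\alpha=\phi_\alpha^\dagger\phi_\alpha$. The other spin component has squared norm $\lesssim\theta^2v_\alpha$. The cell-diagonal part of $m^A(r)$ is therefore $-\sum_\alpha\hat k_\alpha\rho_\alpha(r)$, up to an operator of norm $O(A\theta\kappa)$.

At $|q|\le\kappa/K$, terms joining different cells involve only modes within $\kappa/K$ of a cell boundary. They are Fourier components of an operator of norm at most $C_{A,\theta}\kappa/K$. Consequently,

$$
W(|q|\le\kappa/K)\le\frac1{Nn}\int\Big\langle\Big|\sum_\alpha\hat k_\alpha\rho_\alpha(r)\Big|^2\Big\rangle dr+CA^{-1/2}+C_A\theta+\frac{C_{A,\theta}}K+o(1). \tag{19}
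$$

At each $r$, the operators $\rho_\alpha(r)$ commute and have spectra in $[0,v_\alpha]$. Their joint eigenvalues define an occupation $\rho_\alpha/v_\alpha\in[0,1]$ on the shell. Let $2\kappa f(\hat k)$ be its radial integral. At given $f$, the kinetic energy is smallest when $||k|-1|\le\kappa f$ is filled. Equation (18) thus gives the operator inequality

$$
\sum_\alpha(\xi_\alpha^2-\kappa^2)\rho_\alpha\ge n\kappa^2\Big[-\frac23+\frac5{2n^2}\Big|\sum_\alpha\hat k_\alpha\rho_\alpha\Big|^2-C_A\theta-o(1)\Big].
$$

The integrated expectation of the left side is at most $T-\kappa^2N+C_A\theta N\kappa^2$, because the omitted modes have $\xi\ge\kappa$. Combine this with Eq. (19), choosing $A$ large, then $\theta$ small, then $K$ large. This proves Eq. (17).

*Step 4: conclusion of (a).* For large $K$ and small $n$, Steps 2 and 3 give

$$
\frac e{\kappa^2}\ge\frac13+u+\Big(\frac52-u\Big)W(|q|\le\kappa/K)-u\,W(\kappa/K<|q|\le K\kappa)-2\varepsilon .
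$$

Comparison with Eq. (14), taking $\varepsilon=c_u'/4$, proves part (a).

*Proof of (b).* The kinetic energy exceeds that of the Fermi sea by at most $uN\kappa^2(1+o(1))$. Only $O(\sqrt uN)$ modes lie within $\sqrt u\,\kappa^2$ of the Fermi energy. The mean number of excited particles and holes is therefore $N_{\rm ex}\lesssim\sqrt uN$.

For $A\ge2$, split each field in $m^A$ into parts inside and outside the sea. Terms whose annihilator is outside have squared seminorm $\lesssim A\kappa N_{\rm ex}$. Lemma 1(c) gives the same bound, up to $o(Nn)$, for their adjoints.

In the inside–inside term, anticommute the two fields. The resulting constant is the spin density of the sea, which vanishes. The creator now stands on the right and counts holes, which gives the bound $C\kappa N_{\rm ex}$.

Since $\hat w\to1$ on $|q|\le K\kappa$, Eq. (16) yields

$$
W(|q|\le K\kappa)\lesssim A\sqrt u+A^{-1}+o(1).
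$$

Take $A=2u^{-1/4}$. ∎
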